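\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[The Horowitz--Myers conjecture in ten dimensions]{The ten-dimensional
Horowitz--Myers inequality for circle-invariant initial data}
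\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongest of the three positive energy conjectures of Horowitz and Myers
says that the product of the AdS soliton with $S^5$ has the least energy among
solutions of type IIB supergravity with its asymptotics. We prove this
inequality for maximal initial data that are invariant under the soliton
circle, under a topological hypothesis. The data may depend on all of the
remaining eight variables, no product structure is assumed, and all bosonic
fields are allowed. The same proof applies to the two analogous solitons of
eleven-dimensional supergravity. For data invariant under the whole torus at
infinity, we show that only the soliton attains the bound.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The mass of an asymptotically hyperbolic manifold was introduced by Wang
\cite{Wang} and Chru\'sciel--Herzlich \cite{CH}. \v Cap and Gover \cite{CG}
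showed that it comes from a local invariant at infinity, which exists for
boundaries of any topology. They point out that on a torus only some integrals
of this invariant survive, and they leave open what these integrals tell us.
The best known prediction about them is due to Horowitz and Myers \cite{HM}.
The mass may be negative, but it should be bounded below by that of an explicit
metric, the AdS soliton.

There are three conjectures in \cite[Section 4.1]{HM}. Conjecture 1 is the
statement that the AdS/CFT correspondence actually predicts. It concerns all
solutions of ten-dimensional type IIB supergravity that are asymptotic to the
product of the soliton with $S^5$. Conjectures 2 and 3 are its five-dimensional
and time-symmetric versions. They are obtained by \emph{assuming} that energy
cannot be lowered by deforming the product structure or by turning on further
fields. Conjecture 3 was studied for symmetric metrics in \cite{BCHMN}, and was
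proved, under a topological hypothesis, by Brendle and Hung \cite{BH}. These
results do not address the two assumptions, and we know of no nonlinear result
that allows arbitrary dependence on the sphere.

In this article we prove the inequality of Conjecture 1 for maximal data with
one circle of symmetry. Geometrically, we deal with a Riemannian $9$-manifold
$(M,g)$ and a $5$-form $F$ such that
\begin{equation}\label{dec}
R_g\geq\tfrac12|F|^2+\|dF\|,
\end{equation}
where $R_g$ is the scalar curvature and $\|\cdot\|$ is the comass. The end of
$M$ is asymptotic to the product of $S^5$ with a hyperbolic end over
$S^1\times T^2$. Theorem \ref{main} shows that if the data are invariant under
the factor $S^1$, then their energy is at least that of the soliton. The term
$\|dF\|$ accounts for the charge carried by the three-form fields, so no
truncation of the theory is needed. Two further cases, of dimension ten, come
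from eleven-dimensional supergravity and are treated at the same time.

This falls short of the full conjecture in three ways. We need the circle
symmetry, we need a maximal slice, and we make the topological assumptions of
Definition \ref{symm}. Moreover, we discuss equality only for data invariant
under the whole torus.

The idea of the proof is that the torus-invariant problem is an asymptotically
\emph{flat} one in disguise. The usual form of the black brane metrics
\cite{HS} suggests a conformal rescaling of the orbit space, which turns the
soliton into a Schwarzschild exterior. For general data, two divergence
identities bound the energy below in terms of the ADM mass and the boundary area
of \emph{any} scalar-flat metric in this conformal class, see Sections \ref{3.1}
and \ref{3.2}. The sharp bound follows if one of these metrics satisfies the
Penrose inequality. This is not automatic, since the boundary need not be
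minimal or outer minimizing. We find such a metric by a fixed point argument in
Section \ref{3.3}.

It then remains to remove the symmetry in the other torus directions. As in
\cite{BH}, we use the dimension descent of Schoen and Yau \cite{SY}. We work
with a whole family of minimizing hypersurfaces and show that their energies
average to at most that of $M$. In our dimensions these hypersurfaces may be
singular, but the method of Chodosh, Mantoulidis and Schulze \cite{CMS1,CMS2}
shows that almost all of them are smooth.

Manifolds are connected and oriented, and the given data are smooth. Norms of
forms are such that the volume form has norm one.

\section{Setup and reduction}\label{2}

\subsection{Backgrounds and solitons}\label{2.1}
Throughout, $(n,q)$ is one of the pairs $(4,5)$, $(3,7)$, $(6,4)$. We put
$$
k=q-1,\qquad \ell=\frac nk,\qquad a=\frac{4(k+1)}k,\qquad b=\frac{4(n-1)}n .
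$$
In each case $\frac1n+\frac1k=\frac12$, so $a=b+2$. Note also that $b>2$ and
$n+q\leq10$. Let $g_S$ be the unit round metric on $S^q$ and $\om$ its volume.

Let $T=S^1\times T'$ be a rectangular flat torus. The coordinate $\theta$ on
$S^1$ has period $\beta$, and $x^1,\dots,x^{n-2}$ are the coordinates on $T'$.
On $(r_1,\infty)\times T\times S^q$ we put $s=\log r$ and $V=r^{1/\ell}$, and
consider
$$
\bar g=ds^2+V^2(d\theta^2+|dx|^2)+g_S,\qquad \bar F=k\vol_{S^q}.
$$
This is the product of a hyperbolic end of curvature $-\ell^{-2}$ with $S^q$,
and $R_{\bar g}=\frac12|\bar F|^2$. Define $\kappa$ and $r_0$ by
$$
\kappa=\frac{2\pi}{\beta}=\frac k2\,r_0^{k/n}.
$$
The \emph{soliton} consists of $\bar F$ and the metric
\begin{equation}\label{soliton}
g_0=N_0^{-2}ds^2+V^2(N_0^2d\theta^2+|dx|^2)+g_S,\qquad N_0^2=1-(r_0/r)^k,
\end{equation}
where $r\geq r_0$. It is smooth on $\R^2\times T'\times S^q$ and satisfies
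\eqref{dec} with equality.

\subsection{The basic setup}\label{2.2}
We say that a tensor field is $O(r^{-\tau})$ if this bound holds for the
$\bar g$-norms of the field and of all its covariant derivatives.

\begin{definition}\label{data}
A \emph{data set} is a complete Riemannian manifold $(M,g)$ of dimension $n+q$
with a $q$-form $F$ satisfying \eqref{dec}. We require that the complement of a
compact set is identified with $(r_1,\infty)\times T\times S^q$, and that there
$$
g-\bar g=O(r^{-\tau}),\qquad F-\bar F=O(r^{-\tau}),\qquad dF=O(r^{-2\tau})
$$
for some $\tau>k/2$.
\end{definition}

The rate in \cite{HM} is $\tau=k$. Decreasing $\tau$, we always assume
$\tau<k(n-1)/n$. By Stokes' theorem, the integral of $F$ over a sphere factor
is $k\om+O(r^{-2\tau})$.

Put $e=g-\bar g$, and let $\tr_Te$ and $\tr_Se$ be its $\bar g$-traces over $T$
and $S^q$. Write $\langle\cdot\rangle$ for the average over $T$ of the integral
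over $S^q$, and define
\begin{equation}\label{mass}
\cM(r)=r^k\big\langle\tfrac{n-1}\ell e_{ss}+\tfrac1\ell\tr_Se
-\partial_s(\tr_Te+\tr_Se)\big\rangle .
\end{equation}
This is the flux, per unit volume of $T$, of the usual mass integrand
$V(\dv e-d\tr e)-e(\nabla V,\cdot)+(\tr e)dV$, see \cite{CH,Michel}.

\begin{lemma}\label{mono}
On the end we have
$\partial_s\cM=r^k\langle R_g-\frac12|F|^2\rangle+O(r^{k-2\tau})$. The constant
depends only on the decay bounds in Definition \ref{data}.
\end{lemma}
\begin{proof}
Quadratic terms are absorbed in the error. The linear terms are unchanged by
averaging over $T\times SO(q+1)$, after which the mixed components of $e$ are
pure gauge. So we may use $R_g=R_{\text{level}}-2H'-H^2-|\mathrm{II}|^2$ for the
level sets of $s$, where the prime is the unit normal derivative. The variation
of $H$ is $\dot H=\frac12\partial_s(\tr_Te+\tr_Se)-\frac{n-1}{2\ell}e_{ss}$, and
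that of $R_g$ is
$$
-2(\partial_s+k)\dot H+\tfrac1\ell\partial_s\tr_Se-k\tr_Se .
$$
The variation of $-\frac12|F|^2$ is $\frac{k^2}2\tr_Se$, up to $O(r^{-2\tau})$.
Since $\frac1\ell=\frac k2-1$, the sum is
$(\partial_s+k)(-2\dot H+\frac1\ell\tr_Se)$.
\end{proof}

Hence the \emph{energy} $E=\lim_{r\to\infty}\cM(r)$ exists in
$(-\infty,\infty]$. The physical energy is $E\vol(T)/16\pi G$. For the soliton,
\eqref{mass} gives
$$
E_0=-\frac kn\,\om\,r_0^k ,
$$
in agreement with \cite[(3.15)]{HM}.

\begin{definition}\label{symm}
For $0\leq j\leq n-2$, let $T_j\subset T$ be the subgroup of translations in
$\theta,x^1,\dots,x^j$. A data set is \emph{$T_j$-invariant} if the following
hold.

(1) The action of $T_j$ on the end extends to $M$, preserving $g$ and $F$.

(2) The circle $T_0$ acts freely outside its fixed point set, and this set is
empty or has codimension two everywhere.

(3) The projection of the end to $T'$ extends to a smooth $T_j$-equivariant map
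$M\to T'$.
\end{definition}

The extension of the projection in (3) is the kind of hypothesis used in
\cite{BH}. Something of this sort is necessary, since a soliton that contracts
a shorter circle has lower energy.

\subsection{The orbit space}\label{2.3}
From here until Section \ref{3.4}, we consider a data set invariant under
$T=T_{n-2}$. By (2) and (3), all stabilizers are trivial or equal to $T_0$.
Polar coordinates around the fixed point set show that $X=M/T$ is a manifold of
dimension $k+2$ with compact boundary $Z$. The quotient metric $h$ is smooth up
to $Z$, and $Z$ is totally geodesic.

Let $A=|\partial_\theta|$, and define $B$ so that the orbits have volume
$AB^{n-2}\vol(T)$. Both functions are smooth on $X$ and $B>0$. The function $A$
vanishes exactly on $Z$, where $|dA|_h=\kappa$. Let $F_0$ be the $q$-form on $X$
given by the horizontal part of $F$. We define $U$, $N$, $\ga$ and a one-form
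$\xi$ by
$$
B=e^{U/n},\qquad A=Ne^{U/n},\qquad \ga=e^{2U/k}h,\qquad \xi=\pm *_hF_0,
$$
with the sign for which $\xi$ is asymptotic to $k\,ds$.

Regard $r$ as the radius in $\R^{k+2}$. Then $\ga$ is asymptotically flat of
order $\tau$, and $N-1$ and $U-ks$ are $O(r^{-\tau})$. For the soliton, $\ga$ is
a Schwarzschild metric and $N$ is its static potential.

Unless indicated otherwise, operations on $X$ refer to $\ga$. We write $\Phi_r$
for the outward flux through the coordinate sphere of radius $r$, and $X_r$ for
the region inside it. Let $m_r(\ga)$ be the flux of
$\partial_i\ga_{ij}-\partial_j\ga_{ii}$. Its limit $m(\ga)$, when it exists, is
$2(k+1)\om$ times the ADM mass. Finally, put
\begin{align*}
\sigma&=\dv\xi-\xi\cdot dU,\\
P&=R_\ga+\Delta U-\tfrac12|dU|^2-\tfrac12|\xi|^2-|\sigma|,\\
m_r(\ga,U)&=m_r(\ga)+\Phi_r(dU-\xi).
\end{align*}

\begin{prop}\label{reduce}
We have $P\geq2\Delta N/N$ in the interior of $X$, and $|dN|=\kappa e^{-U/2}$ on
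$Z$. Moreover,
\begin{equation}\label{split}
\cM(r)=m_r(\ga,U)-2\Phi_r(dN)+o(1).
\end{equation}
\end{prop}
\begin{proof}
Let $\Om$ be the curvature of the horizontal distribution, $\mathrm{II}$ the
second fundamental form of the orbits, and $\ph=\log(AB^{n-2})$. O'Neill's
formula reads
$$
R_g=R_h-2\Delta_h\ph-|d\ph|_h^2-|\mathrm{II}|^2-\tfrac12|\Om|^2 .
$$
Separating the direction $\partial_\theta$ from its orthogonal complement gives
\begin{equation}\label{II}
|\mathrm{II}|^2\geq|d\log A|_h^2+(n-2)|d\log B|_h^2 .
\end{equation}
The horizontal part of $dF$ is $dF_0+\sum\Om^i\wedge F_i$, where the $F_i$ are
the components of $F$ with exactly one vertical index. These are top degree
forms on $X$, so
$$
|dF_0|_h\leq\|dF\|+\tfrac12|\Om|^2+\tfrac12(|F|^2-|F_0|_h^2).
$$
Together with \eqref{dec}, this shows that
\begin{multline}\label{quot}
R_h-2\Delta_h\ph-|d\ph|_h^2-|d\log A|_h^2-(n-2)|d\log B|_h^2\\
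-\tfrac12|F_0|_h^2-|dF_0|_h\geq0 .
\end{multline}
Now $\ph=\log N+\frac b4U$, and we have
$$
e^{-2U/k}R_h=R_\ga+\tfrac a2\Delta U-\tfrac a4|dU|^2,\qquad
e^{-2U/k}\Delta_h\ph=\Delta\ph-dU\cdot d\ph .
$$
Also $e^{-2U/k}|F_0|_h^2=|\xi|^2$ and $e^{-2U/k}|dF_0|_h=|\sigma|$. On inserting
these, the terms containing $dU\cdot dN$ cancel, and the left side of
\eqref{quot} becomes $e^{2U/k}(P-2\Delta N/N)$. The boundary condition is just
$|dA|_h=\kappa$.

For \eqref{split}, it suffices to compare linear terms, since $2\tau>k$. Write
$\ga=\delta+\pi$, $U=ks+U_1$ and $N=1+N_1$. In orthonormal frames and to first
order,
$$
e_{ss}=\pi_{ss}-\tfrac2kU_1,\qquad \tr_Se=\tr_S\pi-\tfrac a2U_1,\qquad
\tr_Te=2N_1+\tfrac b2U_1 .
$$
Up to $o(1)$, the quantities $m_r(\ga)$ and $\Phi_r(dU-\xi)$ are $r^k$ times the
integrals over $S^q$ of
$$
q\pi_{ss}-\tr_S\pi-\partial_s\tr_S\pi\qquad\text{and}\qquad
\partial_sU_1-kU_1+\tfrac k2(\tr_S\pi-\pi_{ss}).
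$$
The second expression uses that $F_0$ has flux $k\om+O(r^{-2\tau})$. Adding
$-2\partial_sN_1$ to their sum gives the integrand of \eqref{mass}.
\end{proof}

\subsection{Conformal changes}\label{2.4}
For $u>0$, consider the change
\begin{equation}\label{change}
(\ga,U)\mapsto(u^{4/k}\ga,\ U+2\log u).
\end{equation}
It leaves $h$ and the one-form $\xi$ unchanged. The computation above, with
$N=1$, shows that
$$
e^{2U/k}P=R_h-be^{-U/2}\Delta_he^{U/2}-\tfrac12|F_0|_h^2-|dF_0|_h .
$$
So \eqref{change} replaces $P$ by $u^{-1-4/k}(-b\Delta u+Pu)$. Suppose that
$u-1$ decays to order $\tau$. Then, up to $o(1)$, $m_r(\ga)$ changes by
$-a\Phi_r(du)$, and hence $m_r(\ga,U)$ changes by $-b\Phi_r(du)$.

\begin{lemma}\label{solve}
For any smooth positive boundary values on $Z$, each of the equations
$-b\Delta u+Pu=0$ and $-a\Delta u+R_\ga u=0$ has a positive $C^2$ solution such
that $u-1$ decays to order $\tau$, with two derivatives.
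\end{lemma}
\begin{proof}
Let $\psi$ have compact support in the interior. By Proposition \ref{reduce},
$$
\int b|d\psi|^2+P\psi^2\geq\int(b-2)|d\psi|^2+2N^2|d(\psi/N)|^2 .
$$
With $W=dU-\xi$ we have $P\leq R_\ga+\dv W-\frac12|W|^2$, and therefore
$$
\int a|d\psi|^2+R_\ga\psi^2\geq\int b|d\psi|^2+P\psi^2+\tfrac12|2d\psi+\psi W|^2 .
$$
So both operators are coercive. Their potentials are locally Lipschitz and decay
like $r^{-2-\tau}$, where $k/2<\tau<k$. Existence and decay thus follow from the
standard linear theory on asymptotically flat manifolds. Coercivity forces the
negative part of $u$ to vanish, and then $u>0$ by the strong maximum principle.
\end{proof}

\section{The energy inequality}\label{3}

\subsection{The contribution from the circle}\label{3.1}
Let $u$ solve $-b\Delta u+Pu=0$ as in Lemma \ref{solve}, with boundary values to
be chosen later. Let $(\tilde\ga,\tilde U)$ be the pair obtained from
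\eqref{change}, so that $\tilde P=0$. Passing to this pair eliminates $N$.

\begin{lemma}\label{circle}
We have
$$
\cM(r)=m_r(\tilde\ga,\tilde U)-2\kappa\int_Ze^{b\tilde U/4}dA_h
+\int_{X_r}I_1+o(1),
$$
where $I_1=Nu^{b/2}\big(P-2\Delta N/N+b(\tfrac b2-1)|d\log u|^2\big)\geq0$.
\end{lemma}
\begin{proof}
The field $Y=2(N\nabla u^{b/2}-u^{b/2}\nabla N)$ has divergence $I_1$, and
$\Phi_r(Y)=b\Phi_r(du)-2\Phi_r(dN)+o(1)$. By \eqref{split} and Section
\ref{2.4}, this gives $\cM(r)=m_r(\tilde\ga,\tilde U)+\Phi_r(Y)+o(1)$. The flux
of $Y$ into $X$ across $Z$ is $-2\int_Zu^{b/2}|dN|\,dA_\ga$. Since
$dA_\ga=e^{aU/4}dA_h$ and $|dN|=\kappa e^{-U/2}$, this is the stated boundary
term.
\end{proof}

\subsection{The contribution from the flux}\label{3.2}
Next let $(\hat\ga,\hat U)$ be any pair obtained from \eqref{change} with a
solution of the second equation in Lemma \ref{solve}. Thus $\hat\ga$ is
scalar-flat. In this subsection, all operations, including the definition of
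$\sigma$, refer to $(\hat\ga,\hat U)$. Put
$$
\eta=\tfrac12(\tilde U-\hat U),\qquad
f=\hat U-b\eta=\tfrac a2\hat U-\tfrac b2\tilde U .
$$
The equation $\tilde P=0$ says that $b(\Delta\eta+|d\eta|^2)=\hat P$, that is,
\begin{equation}\label{Df}
\Delta f=\tfrac12|d\hat U|^2+\tfrac12|\xi|^2+|\sigma|+b|d\eta|^2 .
\end{equation}
By Section \ref{2.4}, we also have
\begin{equation}\label{mf}
m_r(\tilde\ga,\tilde U)=m(\hat\ga)+\Phi_r(df-\xi)+o(1).
\end{equation}

Assume that $Z\neq\emptyset$. Let $v$ be the harmonic function that vanishes on
$Z$ and tends to $1$ at infinity, and let $C=\int_Z|dv|$ be its flux.

\begin{lemma}\label{flux}
We have
$$
m_r(\tilde\ga,\tilde U)=m(\hat\ga)+C\Big(\log\frac{2C}{k\om}-1\Big)
-\int_Zf|dv|+\int_{X_r}I_2+o(1),
$$
where
\begin{multline*}
I_2=\frac v2\,|\xi-v\,d\hat U-2dv|^2
+\frac{v(1-v^2)}2\Big|d\hat U-\frac{2v\,dv}{1-v^2}\Big|^2\\
+bv|d\eta|^2+v(|\sigma|-v\sigma)\geq0 .
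\end{multline*}
\end{lemma}
\begin{proof}
Consider $Y=v\,df-v^2\xi-(f+\log(1-v^2))\,dv$. Then
$$
\dv Y=v\Delta f-2v\,\xi\cdot dv-v^2(\xi\cdot d\hat U+\sigma)
+\frac{2v|dv|^2}{1-v^2}.
$$
Inserting \eqref{Df} and completing squares gives $\dv Y=I_2$. This is
nonnegative because $0\leq v<1$. The flux of $Y$ into $X$ across $Z$ is
$-\int_Zf|dv|$.

At infinity, $r^k(1-v)\to C/(k\om)$ and $f-ks\to0$. Hence $f+\log(1-v^2)$ tends
to $\log(2C/(k\om))$, and $\Phi_r(v(1-v)\xi)\to C$. Since
$v\,df-v^2\xi=v(df-\xi)+v(1-v)\xi$, we obtain
$$
\Phi_r(Y)=\Phi_r(df-\xi)+C-C\log\frac{2C}{k\om}+o(1).
$$
The claim now follows from \eqref{mf}.
\end{proof}

\subsection{Choosing the scalar-flat metric}\label{3.3}
Put $\Pi(\mathcal A)=(k+1)\om(\mathcal A/\om)^{k/(k+1)}$. We use the Riemannian
Penrose inequality in the following form. Consider an asymptotically flat
exterior region with nonnegative, integrable scalar curvature, whose metric
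extends smoothly across the boundary. Suppose that the boundary is compact,
locally area minimizing, and its own outermost minimizing enclosure. If it has
area $\mathcal A$, then $m\geq\Pi(\mathcal A)$. This is due to Bray and Lee
\cite{Bray,BL} in dimensions below eight, which covers $q=4,5$. For $q=7$ the
boundary may be singular, and we use \cite[Theorem 1.2]{BZ}.

The next result is equivalent to the inequality of Bray and Jauregui \cite{BJ}
for zero area singularities with a global harmonic resolution. They derive that
inequality from their ``conformal conjecture'', on which there are partial
results in \cite{Jauregui,Kumar}. We follow their strategy and prove an
approximate form of that conjecture, which suffices.

\begin{prop}\label{choice}
If $Z\neq\emptyset$, then $\hat\ga$ can be chosen so that
$m(\hat\ga)\geq\Pi(|Z|_{\hat\ga})$.
\end{prop}
\begin{proof}
Fix one scalar-flat metric $\ga_0$ as in Section \ref{3.2}, and let all
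operations refer to it. The others are $u^{4/k}\ga_0$, where $u>0$ is harmonic
and tends to $1$. Put $p=a/2$, so that the area of $Z$ is
$\mathcal A(u)=\int_Zu^p$. Let $v_0$ be the harmonic function with $v_0|_Z=0$
and $v_0\to1$. By Green's formula, there are constants $c_1$ and $c_2>0$ with
$$
D(u):=m(u^{4/k}\ga_0)-\Pi(\mathcal A(u))
=c_1+a\int_Zu|dv_0|-c_2\|u\|_{L^p(Z)}^2 .
$$
By H\"older's inequality, $D$ attains its maximum when $u|_Z$ is a suitable
positive multiple of $|dv_0|^{1/(p-1)}$. This function is smooth and positive.
So it suffices to show that $\sup D\geq0$, and for this we may allow continuous
boundary values.

\smallskip
\emph{Exteriors.} Extend $X$ slightly across $Z$. An \emph{exterior} is a set
$\Om\subset X$ of finite perimeter in the extension, such that $X\setminus\Om$
has finite volume. Let $\mathfrak a(u)$ be the infimum of
$\int_{\partial^*\Om}u^p$ over all exteriors. The integral includes the part of
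the reduced boundary that lies in $Z$. For continuous $u$ between two fixed
positive constants, we have the following standard facts, see \cite{Maggi}.

Minimizers exist. Comparison with $\Om\setminus B_\rho(y)$ gives
$\vol(\Om\cap B_\rho(y))\geq c\rho^{k+2}$ for all $y\in\spt\Om$ and small
$\rho$. Far out, the same estimate holds for the complement, for radii up to
$|y|/2$. With the isoperimetric inequality, this confines the boundaries of all
minimizers to a fixed compact set. Hence if $u_i\to u$ uniformly, minimizers for
$u_i$ subconverge to a minimizer for $u$, and the distance functions to their
supports converge uniformly on $Z$. Unions and intersections of minimizers are
minimizers. So there are a smallest one $\Om_-(u)$ and a largest one $\Om_+(u)$.

\smallskip
\emph{A fixed point.} Let $\nu$ be the unit normal of $Z$ pointing into $X$, and
$H_0$ the corresponding mean curvature. Fix $H>0$ with $pH>\max H_0$. We use
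parameters $\Lambda,K\geq1$ and $\lambda>0$, which will be chosen in this order.
For functions $0\leq\chi\leq1$ and $0\leq\zeta\leq H\Lambda$ on $Z$, solve
$$
\Delta u=0,\qquad \partial_\nu u=K\chi u-\zeta\ \text{ on }Z,\qquad u\to1 .
$$
By the maximum principle, $u$ depends continuously on $(\chi,\zeta)$ in the
supremum norm, and $c(K)\leq u\leq C(\Lambda)$ with $c(K)>0$. In particular
$\partial_\nu u$ is bounded, so $u|_Z$ is bounded in $C^{1/2}$ in terms of $K$
and $\Lambda$. Let $L_0$ be the resulting bound for the $C^{1/2}$-norm of
$H\min(u,\Lambda)$.

Let $\mathcal K$ be the set of pairs $(\chi,\zeta)$ as above for which $\chi$ is
$\lambda^{-1}$-Lipschitz and $\|\zeta\|_{C^{1/2}}\leq L_0$. It is compact and
convex in $C(Z)^2$. Put $\chi_\Om=\min(1,\lambda^{-1}\dist(\cdot,\spt\Om))$. We
assign to $(\chi,\zeta)\in\mathcal K$ the set of all
$(\chi',\zeta')\in\mathcal K$ with
$$
\chi_{\Om_+(u)}\leq\chi'\leq\chi_{\Om_-(u)},\qquad \zeta'=H\min(u,\Lambda).
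$$
These sets are nonempty and convex. The graph of the assignment is closed,
because limits of $\Om_\pm(u_i)$ lie between $\Om_-(u)$ and $\Om_+(u)$. The
Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} therefore gives a fixed
point $(\chi_\lambda,\zeta_\lambda)$. The corresponding function $u_\lambda$ is
$C^1$ up to $Z$.

\smallskip
\emph{The boundary is almost minimizing.} Let $0<\ep<1$. Since
$u_\lambda\geq v_0$ and both tend to $1$, the flux of $u_\lambda$ is at most that
of $v_0$. Thus
$$
K\int_Z\chi_\lambda u_\lambda\leq\int_Z|dv_0|+H\Lambda|Z| .
$$
So we can choose $K$, depending on $\Lambda$ and $\ep$, such that
$\int_Z\chi_\lambda u_\lambda^p\leq\ep$ for all $\lambda$.

Along a sequence $\lambda\to0$, the $u_\lambda$ converge uniformly to some $u$,
and $\Om_+(u_\lambda)$ converges to a minimizer $\Om$ for $u$. At each point of
$Z\setminus\spt\Om$ we eventually have $\chi_\lambda=1$. Hence
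$\int_{Z\setminus\spt\Om}u^p\leq\ep$ by Fatou's lemma. At each point of
$Z\cap\spt\Om$, the set $\Om$ has positive lower density and upper density at
most $\frac12$. By Federer's theorem, almost all such points lie in
$\partial^*\Om$. Thus $\mathcal A(u)\leq\mathfrak a(u)+\ep$, and we can fix
$\lambda$ such that
\begin{equation}\label{almost}
\mathcal A(u_\lambda)\leq\mathfrak a(u_\lambda)+2\ep .
\end{equation}
From now on we write $u$ for this $u_\lambda$.

\smallskip
\emph{A bound independent of the parameters.} Suppose that $S=\sup u>1$, so that
$S$ is attained on $Z$. Choose a collar of $Z$, and let $\psi$ be the harmonic
function on it with values $0$ on $Z$ and $1$ on the other boundary $Z_1$. We
take the collar so thin that $\partial_\nu\psi\geq2H$. With $S_1=\max_{Z_1}u$, we
have $u\leq S-(S-S_1)\psi$ on the collar. At a maximum point,
$$
-HS\leq\partial_\nu u\leq-2H(S-S_1),
$$
so $S\leq2S_1$. The Poisson kernel is bounded on $Z_1\times Z$, and hence
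$S\leq C(1+\mathcal A(u)^{1/p})$.

On the other hand, $u\leq2$ on a coordinate sphere of radius $CS^{1/k}$, so
$\mathfrak a(u)\leq CS^{p/2}$. With \eqref{almost}, we get
$S^p\leq C(1+S^{p/2})$. The constants here do not depend on $\Lambda$, $K$,
$\lambda$ or $\ep$. So if $\Lambda$ was chosen large enough, then $u<\Lambda$ and
$\zeta_\lambda=Hu$.

\smallskip
\emph{The outermost minimizer avoids $Z$.} Let $\Om=\Om_-(u)$, let $d$ be the
distance from $Z$, and suppose that $Z\cap\spt\Om\neq\emptyset$. On this set
$\chi_\lambda=0$, so
$$
\dv(u^p\nabla d)=(H_0-pH)u^p<0 .
$$
By continuity, the divergence is negative on $\spt\Om\cap\{d\leq\delta\}$ for
small $\delta$. Integrating over $\Om\cap\{d<\delta\}$ shows, for almost every
such $\delta$, that $\Om\cap\{d>\delta\}$ has smaller weighted perimeter than
$\Om$. This is a contradiction.

So $\partial\Om$ lies in the interior of $X$. It is locally area minimizing for
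$u^{4/k}\ga_0$, and it is its own outermost minimizing enclosure. The Penrose
inequality gives $m(u^{4/k}\ga_0)\geq\Pi(\mathfrak a(u))$. Since $\Pi$ is
increasing and subadditive, \eqref{almost} gives $D(u)\geq-\Pi(2\ep)$. Letting
$\ep\to0$ completes the proof.
\end{proof}

\subsection{Torus-invariant data}\label{3.4}
We can now combine the three ingredients.

\begin{thm}\label{torus}
Every $T$-invariant data set has $E\geq E_0$. Equality holds only for the
soliton.
\end{thm}
\begin{proof}
If $Z=\emptyset$, then \eqref{Df} gives
$\dv(df-\xi)\geq\frac12|d\hat U-\xi|^2$. Lemma \ref{circle}, formula \eqref{mf}
and the positive mass theorem then show that $E\geq m(\hat\ga)\geq0>E_0$.

Otherwise, choose $\hat\ga$ as in Proposition \ref{choice}. Define $\rho$ and
$\mu$ by
$$
|Z|_{\hat\ga}=\om\rho^{k+1},\qquad \mu^{3/2}=r_0^{k/n}\rho^{k+1}.
$$
Then choose the boundary values in Section \ref{3.1} so that $f=\log\mu$ on $Z$.
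Since $e^{b\tilde U/4}dA_h=e^{-f/2}dA_{\hat\ga}$, the boundary term in Lemma
\ref{circle} equals $-2\kappa\mu^{-1/2}\om\rho^{k+1}=-k\om\mu$. Lemmas
\ref{circle} and \ref{flux} give
$$
E\geq m(\hat\ga)+C\Big(\log\frac{2C}{k\om\mu}-1\Big)-k\om\mu
\geq(k+1)\om\rho^k-\tfrac{3k}2\om\mu .
$$
In the second step we used that the middle term is smallest for $2C=k\om\mu$.
Now $\frac kn+(k+1)=\frac{3k}2$, so $\mu$ is a weighted geometric mean of $r_0^k$
and $\rho^k$. Therefore
$$
\tfrac{3k}2\,\mu\leq\tfrac kn\,r_0^k+(k+1)\rho^k,
$$
and $E\geq E_0$ follows.

Suppose that equality holds. Then $I_1=0$, so $u=1$, $P=0$ and $\Delta N=0$.
Also $I_2=0$, so $\eta=0$, and hence $\ga=\hat\ga$ and $N=v$. Further, $\sigma=0$
and $dU=-d\log(1-v^2)$. In particular $dU=0$ on $Z$, so $Z$ is totally geodesic
for $\ga$. Equality in the remaining steps gives $\rho=r_0$, $2C=k\om r_0^k$ and
$m(\ga)=(k+1)\om r_0^k=aC/2$.

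Bray's mass--capacity inequality states that $m\geq aC/2$ for nonnegative scalar
curvature and minimal boundary, with equality only for a Schwarzschild exterior.
It follows from the positive mass theorem by doubling, see
\cite[Theorem 9]{Bray} and \cite{HMi}. So $\ga$ is Schwarzschild, and in terms of
its area radius we have $N=N_0$ and $e^U=r^k$. The vanishing of the first square
in $I_2$ then gives $F_0=\bar F$.

Finally, equality holds throughout the proof of \eqref{quot}. As $dF_0=0$, this
forces $\Om=0$ and $F=F_0$. Equality in \eqref{II} shows that the orbit metric is
$A^2\vartheta^2+B^2G$, with a constant one-form $\vartheta$ and a constant form
$G$ annihilating $\partial_\theta$. The asymptotics give $\vartheta=d\theta$ and
$G=|dx|^2$. Since $X$ is simply connected, the flat connection is trivial, and we
obtain \eqref{soliton}.
\end{proof}

\subsection{A family of minimizing hypersurfaces}\label{3.5}
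Now let $(M,g,F)$ be $T_j$-invariant with $j<n-2$. Write $x=x^{j+1}$ and let $L$
be its period. By (3) of Definition \ref{symm}, $x$ extends to a $T_j$-invariant
real function on an infinite cyclic cover $\tilde M$ of $M$. On the end, we write
$y$ for the variables other than $x$.

\begin{lemma}\label{leaves}
There is an increasing family of $T_j$-invariant, locally perimeter minimizing
sets $D_t\subset\tilde M$, $t\in\R$, such that $D_{t+L}$ is the deck translate of
$D_t$. Each $\partial D_t$ is the union of a compact set and a graph
$x=\Gamma_t(y)$ over a fixed region $r\geq r_2$. Moreover,
$V(\Gamma_t-t)=O(r^{-\tau})$, uniformly in $t$.
\end{lemma}
\begin{proof}
Put $z=\ell/V$, so that $\bar g=\ell^2z^{-2}(dz^2+d\theta^2+|dx|^2)+g_S$. Put
$\alpha=\tau\ell<n-1$. For $z\leq z_0$, define $\vartheta$ and $\psi$ by
$\sin\vartheta=(z/z_0)^\alpha$, $\psi'=\tan\vartheta$ and $\psi(0)=0$. With
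respect to $\bar g$, the level sets of $x-\psi(z)$ have mean curvature
$(n-1-\alpha)\ell^{-1}(z/z_0)^\alpha$. Their second fundamental forms are bounded
independently of $z_0$. So for small $z_0$, their $g$-unit normal field has
positive divergence. Along $z=z_0$, this field is the unit normal pointing into
$\{z<z_0\}$.

For small $\delta$, minimize the perimeter among sets that agree with $\{x<t\}$
on $\{z<\delta\}$ and differ from it by finite volume. A minimizer exists,
because the Poincar\'e inequality on fundamental domains controls that volume by
the perimeter. Take the smallest minimizer. It is $T_j$-invariant, increasing in
$t$, and compatible with deck translations.

The divergence theorem for the above field shows that removing a nontrivial part
lying in $\{z<z_0,\ x>t+\psi\}$ would decrease the perimeter. The same argument
applies to the complement, with $x-t$ reflected. Thus $|x-t|\leq\psi(z)$ on the
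boundary where $z<z_0$. Comparison with $\{x<t\}$ now bounds the area outside
each region $\{z<z_1\}$, uniformly in $\delta$.

Let $\delta\to0$ along a sequence for which the sets converge for all
$t\in L\mathbb Q$. Define $D_t$ as the union of the limits with parameter less
than $t$. The area bound and the monotonicity formula give the compactness
statement. On the end, $\partial D_t$ lies within distance $Cz^\alpha$ of
$\{x=t\}$. So the remaining claims follow from De Giorgi's regularity theorem and
Schauder estimates.
\end{proof}

Let $\Sigma_t$ be the component of $\partial D_t$ that contains the graph. By
Simon's strict maximum principle \cite{Simon}, components of nested minimizing
boundaries are equal or disjoint. So $\Sigma_t$ does not meet $\partial D_{t'}$
for $t'\neq t$.

For $t'>t$, interpolating between the two minimal graphs shows that
$\Gamma_{t'}-\Gamma_t$ solves a linear elliptic equation $\cL\psi=0$. Here $\cL$
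differs from $V^{-2}\dv(V^2\nabla\,\cdot\,)$, formed with the restriction of
$\bar g$ to $\{x=t\}$, by an operator with coefficients $O(r^{-\tau})$. On
functions of $s$, the model operator is $\partial_s^2+k\partial_s$. After
increasing $r_2$, we therefore have $\cL r^{-\tau}\leq-cr^{-\tau}$ and
$|\cL1|\leq Cr^{-\tau}$. So for large $K$, the function $1+Kr^{-\tau}$ is a
positive supersolution and $1-Kr^{-\tau}$ is a subsolution. Fix a point $y_0$
with $r$ large. The maximum principle and Harnack's inequality give
\begin{equation}\label{diff}
-Cr^{-\tau}\leq\frac{\Gamma_{t'}-\Gamma_t}{t'-t}-1\leq
C\Big(1+\frac{\Gamma_{t'}(y_0)-\Gamma_t(y_0)}{t'-t}\Big)r^{-\tau}.
\end{equation}
The lower bound does not involve $y_0$, so we may assume that
$\Gamma_{t'}(y_0)-\Gamma_t(y_0)\geq(t'-t)/2$.

\begin{lemma}\label{generic}
For almost every $t$, the hypersurface $\Sigma_t$ is smooth.
\end{lemma}
\begin{proof}
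We adapt the argument of \cite{CMS2}, which is written for Euclidean space. It
rests on two facts about a nonflat minimizing cone $\mathcal C\subset\R^{n+q}$.

(a) Suppose that a minimizing boundary lies on one side of $\mathcal C$, and that
its density at a point $P$ is at least that of $\mathcal C$ at the vertex. Then
it equals $\mathcal C$, and $P$ lies in the spine of $\mathcal C$
\cite[Proposition 3.3]{CMS1}. The spine has dimension at most $n+q-8\leq2$.

(b) Let $\mathcal R_\rho$ be the set of points at distance $\rho$ from the vertex
with regularity scale at least $c\rho$, for a small dimensional constant $c$.
These sets are nonempty. There are dimensional constants $C$ and $\mu_0>1$ such
that every positive Jacobi field $J$ on the regular part satisfies
$\sup_{\mathcal R_\rho}J\leq C\rho^{-\mu_0}\inf_{\mathcal R_1}J$ for $\rho\geq1$
\cite[Section 4]{CMS2}.

Fix $1<\mu_2<\mu_1<\mu_0$, and let $P$ be a singular point of $\Sigma_t$. We
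claim that
\begin{equation}\label{holder}
|t'-t|\leq C_P\dist(P,\Sigma_{t'})^{1+\mu_1}\qquad\text{for }|t'-t|\leq1 .
\end{equation}
Define $\mathcal R_\rho\subset\Sigma_t$ as in (b), with centre $P$. Let $d(\rho)$
be the distance from $\mathcal R_\rho$ to $\partial D_{t'}$, and choose $K>1$
with $CK^{-\mu_0}<K^{-\mu_1}$. Then there are $\delta,\rho_0>0$ such that
$$
d(K\rho)\leq K^{-\mu_1}d(\rho)\qquad\text{whenever }
\delta^{-1}\dist(P,\Sigma_{t'})\leq\rho\leq\rho_0 .
$$
Indeed, rescale a sequence of counterexamples with $\delta,\rho\to0$. By the
strict maximum principle, both boundaries converge to the same nonflat cone.
Their normalized separation converges to a positive Jacobi field on its regular
part, and this contradicts (b).

Iterating, we find a point in a fixed compact subset of the regular part of
$\Sigma_t$ at which the separation is at most $C\dist(P,\Sigma_{t'})^{1+\mu_1}$.
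The regular part is connected. When $\dist(P,\Sigma_{t'})$ is small, compactness
and the strict maximum principle show that $\Sigma_{t'}$ is a small graph over
any given compact piece of it. So Harnack's inequality carries the estimate to
$y_0$, which proves \eqref{holder}.

Now choose a singular point $P_t$ on each singular $\Sigma_t$. By countable
subadditivity, we may assume that $t$ lies in a unit interval, that the $P_t$ lie
in a compact set, and that $C_{P_t}$ and the densities at the $P_t$ are bounded.
Given $\ep>0$, we may split the set of $P_t$ into countably many pieces of the
following kind. On each piece, the density ratios of $\partial D_t$ at $P_t$, at
all scales below a fixed one, lie in a single interval of length $\ep$.

Let $\delta>0$. By (a) and compactness, if $\ep$ and $\rho$ are small, then the
part of a piece in a ball of radius $\rho$ about one of its points lies within
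$\delta\rho$ of a two-plane, in normal coordinates. So it is covered by
$C\delta^{-2}$ balls of radius $\delta\rho$ centred on the piece, with $C$
dimensional. Choose $\delta$ so that $C\delta^{-2}\leq\delta^{-1-\mu_2}$. By
iteration, each piece is covered by $O(\rho^{-1-\mu_2})$ balls of radius $\rho$.
By \eqref{holder}, the corresponding parameters have outer measure
$O(\rho^{\mu_1-\mu_2})$, which tends to zero with $\rho$.
\end{proof}

\subsection{From torus invariance to circle invariance}\label{3.6}
Almost every leaf gives rise to a data set with one more circle of symmetry. We
show that this does not increase the energy on average.

\begin{prop}\label{descent}
For every $T_j$-invariant data set with $j<n-2$, there is a $T_{j+1}$-invariant
data set whose energy is not larger.
\end{prop}
\begin{proof}
We may assume that $E<\infty$. For almost every $t$, the leaf $\Sigma_t$ is
smooth, and the monotone functions $t\mapsto\Gamma_t(y)$ are differentiable at
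$t$ for all $y$ in a countable dense set containing $y_0$. Fix such a $t$. By
\eqref{diff} and elliptic estimates, the difference quotients converge locally
smoothly, as $t'\downarrow t$, to a function $1+w_t$ with $w_t=O(r^{-\tau})$.
Since $\Gamma_{t+L}=\Gamma_t+L$, monotonicity gives
\begin{equation}\label{average}
\int_0^Lw_t(y)\,dt\leq0 .
\end{equation}

By the strict maximum principle, $\Sigma_{t'}$ converges locally smoothly to all
of $\Sigma_t$. Harnack's inequality then yields a positive, $T_j$-invariant
Jacobi field $J$ on $\Sigma_t$. On the end, $J=(1+w_t)g(\partial_x,\nu)$, where
$\nu$ is the unit normal. Define
$$
M_t=\Sigma_t\times\R/L\mathbb Z,\qquad g_t=g|_{\Sigma_t}+J^2dx^2,
$$
and let $F_t$ be the pullback of $F|_{\Sigma_t}$. The Gauss and Jacobi equations
give
$$
R_{g_t}=R_{\Sigma_t}-2\Delta J/J=R_g+|\mathrm{II}_{\Sigma_t}|^2 .
$$
Restriction increases neither $|F|$ nor $\|dF\|$, so \eqref{dec} holds. At a
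fixed point of $T_0$, the normal $\nu$ is invariant and hence tangent to the
fixed point set. So that set meets $\Sigma_t$ in codimension two. The map to $T'$
is obtained by restriction, using the new coordinate for $x$. Thus
$(M_t,g_t,F_t)$ is a $T_{j+1}$-invariant data set. Let $E_t$ be its energy.

Let $\cM(r;t)$ be the expression \eqref{mass} for $g$, averaged only over the
subtorus $x=t$. Its mean over $t\in[0,L]$ is $\cM(r)$. Up to $O(r^{-2\tau})$, the
metric $g_t$ equals $g|_{\{x=t\}}+(1+2w_t)g_{xx}dx^2$. So the expression
\eqref{mass} for $g_t$ is
$$
\cM(r;t)-2r^k\partial_s\langle w_t\rangle+O(r^{k-2\tau}).
$$
Integrate this against the probability measure $k(R/r)^kds$ on $r\geq R$. We find
that
$$
\Lambda_t(R):=k\int_R^\infty(R/r)^k\cM(r;t)\frac{dr}r+2kR^k\langle w_t\rangle(R)
$$
tends to $E_t$ as $R\to\infty$. By \eqref{average},
$$
\limsup_{R\to\infty}\frac1L\int_0^L\Lambda_t(R)\,dt\leq E .
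$$

To apply Fatou's lemma, we need a uniform lower bound for $\Lambda_t$. Let
$(1+w_t^0)g(\partial_x,\nu)$ be the Jacobi field on the graph that vanishes at
$r=r_2$ and has $w_t^0\to0$. The barriers $1\pm Kr^{-\tau}$ show that it exists
and that $w_t^0=O(r^{-\tau})$, uniformly in $t$. The maximum principle gives
$w_t^0\leq w_t$. Using $w_t^0$ in place of $w_t$, we obtain metrics on a fixed end
that satisfy \eqref{dec} and have uniform decay bounds. By Lemma \ref{mono},
their expressions \eqref{mass} are uniformly bounded below. Since $\Lambda_t$ is
increasing in $w_t$, we get $\Lambda_t(R)\geq-C$ for almost all $t$ and all large
$R$.

Hence $\frac1L\int_0^LE_t\,dt\leq E$, and some $M_t$ has $E_t\leq E$.
\end{proof}

Applying Proposition \ref{descent} $n-2$ times, and then Theorem \ref{torus},
gives our main result.

\begin{thm}\label{main}
Let $(n,q)$ be $(4,5)$, $(3,7)$ or $(6,4)$. Let $(M,g,F)$ be a data set that is
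invariant under the circle $T_0$, in the sense of Definitions \ref{data} and
\ref{symm}. Then
$$
E\geq E_0=-\frac kn\,\om\Big(\frac{4\pi}{k\beta}\Big)^n .
$$
The bound is attained by the soliton \eqref{soliton}.
\end{thm}

\subsection{Recovering the supergravity statement}\label{3.7}
It remains to check that \eqref{dec} follows from the field equations.

\begin{cor}\label{sugra}
Consider a complete maximal slice $(M,g)$ in a bosonic solution of type IIB
supergravity, in Einstein frame. Let $F$ be the pullback of the self-dual
five-form. Assume that $(M,g,F)$ has the asymptotics of Definition \ref{data},
with $(n,q)=(4,5)$, and satisfies (1)--(3) of Definition \ref{symm} for $j=0$.
Then its energy is at least that of the product of the AdS soliton with $S^5$.

The same holds in eleven-dimensional supergravity with four-form $G$. Here $F$ is
the pullback of $*G$ for $(n,q)=(3,7)$, and that of $G$ for $(n,q)=(6,4)$.
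\end{cor}
\begin{proof}
On a maximal slice, the second fundamental form contributes a nonnegative term to
$R_g$ in the Hamiltonian constraint. So do the scalar fields and the electric
parts of the three-forms. In type IIB, with dilaton $\phi$ and pulled back
three-forms $H_3$ and $F_3$, we therefore have
$$
R_g\geq\tfrac12|F|^2+\tfrac12e^{-\phi}|H_3|^2+\tfrac12e^{\phi}|F_3|^2 .
$$
The Bianchi identity is $dF=\pm H_3\wedge F_3$. On any six-plane, the wedge
product of two three-forms is the inner product of one with the Hodge dual of the
other. Hence $\|dF\|\leq|H_3||F_3|$, and \eqref{dec} follows.

In eleven dimensions, let $G_4$ and $G_7$ be the pullbacks of $G$ and $*G$. Then
$R_g\geq\frac12|G_4|^2+\frac12|G_7|^2$, while $dG_4=0$ and
$dG_7=\pm\frac12G_4\wedge G_4$. As before, $\|dG_7\|\leq\frac12|G_4|^2$. So
\eqref{dec} holds for both choices of $F$, and Theorem \ref{main} applies.
\end{proof}

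\begin{remark}
(1) Suppose that $M$ is the product of an $n$-manifold with the unit sphere, and
that $F=\bar F$. Then \eqref{dec} says that the first factor has scalar curvature
at least $-n(n-1)/\ell^2$, and $E$ is a positive multiple of its mass in the sense
of \cite{CH}. In this special case Theorem \ref{main} is contained in \cite{BH},
where no symmetry is needed.

(2) The circle symmetry enters through the function $A$ and the pointwise
condition $|dA|_h=\kappa$. In \cite{BH} the descent ends with a surface, and the
Gauss--Bonnet theorem takes the place of this condition. In our setting, descent
along $T'$ ends in dimension $q+2$, and we do not know a substitute.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCHMN} H. Barzegar, P.T. Chru\'sciel, M. H\"orzinger, M. Maliborski,
L. Nguyen, \emph{On the energy of the Horowitz--Myers metrics}, arXiv:1907.04019.
\bibitem{BZ} Y. Bi, J. Zhu, \emph{Riemannian Penrose inequality in all
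dimensions}, arXiv:2605.00680.
\bibitem{Bray} H.L. Bray, \emph{Proof of the Riemannian Penrose inequality using
the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.
\bibitem{BJ} H.L. Bray, J.L. Jauregui, \emph{A geometric theory of zero area
singularities in general relativity}, Asian J. Math. \textbf{17} (2013), 525--559.
\bibitem{BL} H.L. Bray, D.A. Lee, \emph{On the Riemannian Penrose inequality in
dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81--106.
\bibitem{BH} S. Brendle, P.-K. Hung, \emph{Systolic inequalities and the
Horowitz--Myers conjecture}, arXiv:2406.04283.
\bibitem{CG} A. \v Cap, A.R. Gover, \emph{A boundary-local mass cocycle and the
mass of asymptotically hyperbolic manifolds}, arXiv preprint, 2021.
\bibitem{CMS1} O. Chodosh, C. Mantoulidis, F. Schulze, \emph{Generic regularity
for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.
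\bibitem{CMS2} O. Chodosh, C. Mantoulidis, F. Schulze, \emph{Improved generic
regularity of codimension-1 minimizing integral currents}, Ars Inven. Anal.
(2024), Paper No. 3.
\bibitem{CH} P.T. Chru\'sciel, M. Herzlich, \emph{The mass of asymptotically
hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.
\bibitem{Glicksberg} I.L. Glicksberg, \emph{A further generalization of the
Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc.
Amer. Math. Soc. \textbf{3} (1952), 170--174.
\bibitem{HMi} S. Hirsch, P. Miao, \emph{A positive mass theorem for manifolds
with boundary}, Pacific J. Math. \textbf{306} (2020), 185--201.
\bibitem{HM} G.T. Horowitz, R.C. Myers, \emph{The AdS/CFT correspondence and a
new positive energy conjecture for general relativity}, Phys. Rev. D \textbf{59}
(1998), 026005.
\bibitem{HS} G.T. Horowitz, A. Strominger, \emph{Black strings and $p$-branes},
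Nuclear Phys. B \textbf{360} (1991), 197--209.
\bibitem{Jauregui} J.L. Jauregui, \emph{Invariants of the harmonic conformal
class of an asymptotically flat manifold}, arXiv:1010.4268.
\bibitem{Kumar} S. Kumar, \emph{Proof of the bounded conformal conjecture},
arXiv:2306.15322.
\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric
variational problems}, Cambridge University Press, 2012.
\bibitem{Michel} B. Michel, \emph{Geometric invariance of mass-like asymptotic
invariants}, J. Math. Phys. \textbf{52} (2011), 052504.
\bibitem{SY} R. Schoen, S.-T. Yau, \emph{On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.
\bibitem{Simon} L. Simon, \emph{A strict maximum principle for area minimizing
hypersurfaces}, J. Differential Geom. \textbf{26} (1987), 327--335.
\bibitem{Wang} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds},
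J. Differential Geom. \textbf{57} (2001), 273--299.
\end{thebibliography}

\end{document}
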